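\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Equivalence and rigidity in optimal codimension]
{Equivalence and rigidity for hypersurfaces embedded into hyperquadrics: the optimal codimension}
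\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns Levi-nondegenerate real hypersurfaces $M\subset\C^{n+1}$ that can be embedded, holomorphically or formally, into a sphere or a hyperquadric in $\C^{n+k+1}$. Ebenfelt, Huang and Zaitsev \cite{EHZ2} proved that two such embeddings, of codimensions $k_1$ and $k_2$, are congruent if $k_1+k_2<n$, and they solved the equivalence problem under the same condition. For a fixed target this means $k<n/2$, which is half of the range known when $M$ is itself a sphere. We show that the full range holds for every $M$ (Theorems~\ref{equiv} and~\ref{rigid}): \emph{both results remain true as soon as each of $k_1$, $k_2$ is less than $n$}. This bound is optimal.

For embeddings into spheres we also obtain information in arbitrary codimension (Theorem~\ref{alg}). Any two embeddings of $M$ are algebraic functions of one another, even when $M$ is not algebraic. If one of them has codimension less than $n$, then all the others are rational functions of it.

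We first fix notation. Let $n\ge1$ and $0\le\ell\le n/2$. For $Z=(z,w)\in\C^n\times\C$ put
\[
Q_\ell(Z,\bar Z):=\im w+\sum_{j\le\ell}|z_j|^2-\sum_{j>\ell}|z_j|^2,
\qquad \HH^{2n+1}_\ell:=\{Q_\ell=0\}.
\]
The stability group $\Aut(\HH^{2n+1}_\ell,0)$ consists of the linear fractional maps that fix $0$ and preserve this hyperquadric. A \emph{formal hypersurface} $M$ through $0$ is given by a real series $r\in\C\dbl Z,\bar Z\dbr$ with $r(0)=0$ and $dr(0)\ne0$. The multiples of $r$ are said to \emph{vanish on $M$}, and its multiples by real units are the \emph{defining series} of $M$. A \emph{formal embedding} is a formal holomorphic map with injective differential that sends $M$ into the target. We abbreviate $\rho(H,\bar H)$ to $\rho\circ H$.

For a series $\rho=\sum_\alpha\rho_\alpha(Z)\bar Z^\alpha$, let $V_\rho\subset\C\dbl Z\dbr$ be the linear span of the $\rho_\alpha$, and call $\rk\rho:=\dim V_\rho$ the \emph{rank} of $\rho$. As in \cite{EHZ2}, $\cH_k$ is the class of real series $A$ such that $\rk A\le k$ and no element of $V_A$ has a constant or linear term. By \cite[Proposition~1.2]{EHZ2}, a Levi-nondegenerate $M$ of signature $\ell$ has a CR transversal formal embedding of codimension $k$ into some hyperquadric exactly when it can be put in the normal form
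\begin{equation}\label{nf}
Q_\ell(Z,\bar Z)=A(Z,\bar Z),\qquad A\in\cH_k .
\end{equation}
Our first result extends \cite[Theorem~1.3]{EHZ2}, where $A_j\in\cH_{k_j}$ with $k_1+k_2<n$.

\begin{Thm}\label{equiv}
Let $M_1,M_2\subset\C^{n+1}$ be given by $Q_\ell=A_1$ and $Q_\ell=A_2$, with $A_1,A_2\in\cH_{n-1}$. Then every formal equivalence $H\colon(M_1,0)\to(M_2,0)$ belongs to $\Aut(\HH^{2n+1}_\ell,0)$. If $q$ is the denominator of $H$, normalized by $q(0)=1$, then $c:=\partial H_{n+1}/\partial w(0)$ is real and nonzero, and
\begin{equation}\label{rel}
A_1=c^{-1}|q|^2\,A_2\circ H .
\end{equation}
In particular, $\rk A_1=\rk A_2$.
\end{Thm}

The second result extends \cite[Theorem~1.6]{EHZ2} in the same way.

\begin{Thm}\label{rigid}
Let $M\subset\C^{n+1}$ be a formal Levi-nondegenerate hypersurface of signature $\ell\le n/2$. If $\ell=n/2$, assume that $M$ is not formally equivalent to $\HH^{2n+1}_{n/2}$. Let
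\[
H_j\colon(M,0)\to\big(\HH_\ell^{2(n+k_j)+1},0\big),\qquad j=1,2,
\]
be formal embeddings with $k_1\le k_2<n$. Then $H_2=T\circ L\circ H_1$ for some $T\in\Aut(\HH_\ell^{2(n+k_2)+1},0)$, where $L(z,w)=(z,0,w)$.
\end{Thm}

The excluded case is already settled for all codimensions less than $n$ by \cite[Theorem~1.7]{EHZ2}. Targets of other signatures, Levi-degenerate sources and nontransversal maps are covered by Theorem~\ref{general}. For smooth maps into spheres we obtain a global statement.

\begin{Cor}\label{smooth}
Let $M$ be a connected smooth strictly pseudoconvex CR manifold of dimension $2n+1$, and let $H_1,H_2$ be smooth CR immersions of $M$ into the unit sphere of $\C^{N+1}$. If $N<2n$, then $H_2=T\circ H_1$ for an automorphism $T$ of the sphere.
\end{Cor}

The following variant of the Whitney map shows that the bounds cannot be relaxed.

\begin{Exa}\label{sharp}
Let $0\le a<n$. Put $\epsilon_j=1$ for $j\le\ell$ and $\epsilon_j=-1$ for $j>\ell$. For $(t,\zeta)\in\C\times\C^n$ set $B=1+\sum_{j\le a}\epsilon_j|\zeta_j|^2$ and $C=\sum_{j>a}\epsilon_j|\zeta_j|^2$. The polynomials
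\[
\rho_1=(1-|t|^2)B+C,\qquad \rho_2=(1+|t|^2)\rho_1=(1-|t|^4)B+(1+|t|^2)C
\]
define the same hypersurface $M$ near $p=(0,\dots,0,1)$. They are signed sums of squared moduli of $n+2+a$ and of $2n+2$ distinct monomials, respectively.

Use local coordinates $(s,\zeta)$ at $p$, with $s=t$ for $\rho_1$ and $s=t\zeta_n$ for $\rho_2$. Both polynomials then contain $1-|s|^2+\sum_j\epsilon_j|\zeta_j|^2$, and the remaining $a$, respectively $n$, monomials vanish to second order at $p$. After a projective transformation we obtain two normal forms \eqref{nf} of $M$, with $\rk A_1=a$ and $\rk A_2=n$. So Theorem~\ref{equiv} fails if $A_2$ is allowed rank $n$, whatever rank $a<n$ is prescribed for $A_1$.

If $a=\ell$, each $\rho_j$ has exactly $\ell+1$ positive squares. The monomials then define embeddings of $M$ into hyperquadrics of signature $\ell$, with $k_1=\ell$ and $k_2=n$. They are not congruent, because $\rk\rho_1\ne\rk\rho_2$.
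\end{Exa}

Baouendi, Ebenfelt and Huang \cite[Theorem~1.1]{BEH} proved the conclusion of Theorem~\ref{rigid} for holomorphic embeddings of real-analytic $M$ when $k_1<\ell$, with $k_2$ arbitrary. Together with their theorem, ours determines the entire range of rigidity.

\begin{Cor}\label{range}
Fix $n$, $\ell\le n/2$ and $k_1\le k_2$. The conclusion of Theorem~\ref{rigid} holds for all real-analytic germs $M$ as in that theorem, and all holomorphic embeddings $H_1,H_2$ of codimensions $k_1,k_2$, if and only if $k_2<n$ or $k_1<\ell$.
\end{Cor}

Indeed, if $k_1\ge\ell$ and $k_2\ge n$, compose the two embeddings of Example~\ref{sharp} with linear ones. When $\ell=n/2$, Theorem~\ref{equiv} shows that the hypersurface used there is not equivalent to the hyperquadric.

Our last result has no restriction on $k_2$. We write $\C(H)$ for the field generated by the components of $H$.

\begin{Thm}\label{alg}
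Let $H_1,H_2$ be formal embeddings of a formal strictly pseudoconvex hypersurface $M\subset\C^{n+1}$ into unit spheres, of arbitrary codimensions $k_1,k_2$.
\begin{enumerate}
\item[(a)] The components of $H_2$ are algebraic over $\C(H_1)$.
\item[(b)] If $k_1<n$, they belong to $\C(H_1)$.
\end{enumerate}
\end{Thm}

When $M$ is a sphere, Corollary~\ref{smooth} is the linearity theorem of Webster \cite{We}, Faran \cite{Fa} and Huang \cite{Hu2}. For higher codimensions in that case, see the recent preprint \cite{WYZ} on the gap conjecture. For general $M$, the corollary was proved in \cite{We} for $N=n+1\ge4$ and in \cite{EHZ1} for $N-n<n/2$. Ebenfelt and Minor \cite{EM} studied the first case beyond these, that of maps $M^5\to S^7$. They showed that there are at most two congruence classes, and at most one under a curvature condition. Corollary~\ref{smooth} shows that there is never more than one. Partial rigidity for targets of larger signature is treated in \cite{ES}.

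Theorem~\ref{alg} is modelled on Forstneri\v c's rationality theorem for maps between spheres \cite{Fo} and Huang's algebraicity theorem for algebraic hypersurfaces \cite{Hu1}. A different parametrization of maps into spheres by rational maps is given in \cite{MZ}.

The arguments of \cite{EHZ1,EHZ2} rest on Huang's lemma \cite{Hu2}, which says that a nonzero multiple of the Levi form has rank at least $n$ (see \cite{AL} for extensions). It is applied to the difference of two series of ranks $k_1$ and $k_2$, and this is where the sum $k_1+k_2$ comes from. We study each embedding separately. The main technical result, Theorem~\ref{ideal}, implies that a defining series of rank at most $2n+1$ generates the ideal of all series of finite rank vanishing on $M$, in a suitable ring.

Its proof has two parts. The first is a dimension count in the style of the algebraicity criteria of Siegel \cite{Si} and Bost \cite{Bo}, which shows that this ideal has height at most one. The second is the refined Bertini theorem of Benoist \cite{Be} and Poonen--Slavov \cite{PS}, whose numerical condition turns out to be exactly $k<n$. Irreducibility of Segre families has been used before in mapping problems with algebraic source, for example in \cite{FHX}. The passage between maps and Hermitian forms is standard \cite{DA}.

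Section~\ref{s2} states Theorem~\ref{ideal} and derives from it the uniqueness of defining series of low rank. Section~\ref{s3} contains its proof. Theorem~\ref{equiv} is proved in Section~\ref{s4}, and the results on embeddings in Section~\ref{s5}.

\section{Series of finite rank vanishing on a hypersurface}\label{s2}

Let $M\subset\C^{n+1}$ be any formal hypersurface. Choose coordinates in which it has a defining series $r=\im w+O(|Z|^2)$, and regard $Z$ and $\bar Z$ as independent variables. The localization $\cO$ of $\C\dbl Z,\bar Z\dbr$ at the prime ideal $(r)$ is a discrete valuation ring. We denote its valuation by $\nu$ and its residue map by $\pi\colon\cO\to\Omega$.

Solving $r=0$ for $w$, or for $\bar w$, identifies $\C\dbl Z,\bar Z\dbr/(r)$ with $\C\dbl z,\bar Z\dbr$, or with $\C\dbl Z,\bar z\dbr$. Hence the fraction fields $K$ of $\C\dbl Z\dbr$ and $K'$ of $\C\dbl\bar Z\dbr$ lie in $\cO$. We also view them as subfields of $\Omega$ by means of $\pi$. Put
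\[
\cR:=K\otimes_\C K',\qquad \fp:=\cR\cap\ker\pi .
\]
Here $\cR$ is a subring of $\cO$, because series in $Z$ that are linearly independent over $\C$ remain so over $\C\dbl\bar Z\dbr$. The ring $\cR$ contains all series of finite rank, and the prime ideal $\fp$ contains those that vanish on $M$.

Let $\tau_j:=\pi(r_{\bar z_j}/r_{\bar w})\in\C\dbl z,\bar Z\dbr$. Up to a unit, the Levi form of $M$ is the matrix $(\partial\tau_j/\partial z_i)$, and $M$ is \emph{Levi-flat} if this matrix is zero. We call $M$ \emph{holomorphically nondegenerate} if there is no nonzero vector field $X=\sum a_i(Z)\partial/\partial Z_i$ with $Xr\in(r)$. Levi-nondegenerate hypersurfaces have this property (cf.\ \cite[Chapter~11]{BER}). Levi-flat ones do not, since in that case $\tau_j\in\C\dbl\bar Z\dbr$ and the conjugate of $\partial_{\bar z_j}-\tau_j\partial_{\bar w}$ is such a field.

A real series $\rho\ne0$ of finite rank $m+1$ can be written as
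\begin{equation}\label{dec}
\rho=\sum_{a=0}^m f_a(Z)g_a(\bar Z),
\end{equation}
where the $f_a$ form a basis of $V_\rho$ and the $g_a$ a basis of the conjugate space. Set
\[
E_\rho:=\C(f_1/f_0,\dots,f_m/f_0)\subset K,\qquad d(\rho):=\trdeg_\C E_\rho .
\]
The field $\C(g_1/g_0,\dots,g_m/g_0)$ is the conjugate of $E_\rho$, so it has the same transcendence degree.

\begin{Thm}\label{ideal}
Assume that $M$ is not Levi-flat.
\begin{enumerate}
\item[(a)] Every nonzero prime ideal of $\cR$ contained in $\fp$ is equal to $\fp$.
\item[(b)] If $\rho\ne0$ is a real series vanishing on $M$ and $\rk\rho<2d(\rho)<\infty$, then $\fp=\rho\cR$.
\end{enumerate}
\end{Thm}

The next lemma makes the hypothesis of (b) easy to check.

\begin{Lem}\label{dim}
Let $M$ be holomorphically nondegenerate, and let $\rho\ne0$ be a real series of finite rank vanishing on $M$. Then $d(\rho)\ge n+1$. In particular, Theorem~\ref{ideal}(b) applies whenever $\rk\rho\le2n+1$.
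\end{Lem}

\begin{proof}
If $d(\rho)\le n$, the Jacobian matrix of the $f_a/f_0$ has rank at most $n$ over $K$. So some nonzero formal holomorphic vector field $X$ annihilates all $f_a/f_0$, and hence $\rho/f_0$. Write $\rho/f_0=r^kG$, with $k\ge1$ and $G$ a unit of $\cO$. Then $kG\,Xr=-r\,XG$. Thus $Xr\in(r)$, a contradiction.
\end{proof}

\begin{Cor}\label{unique}
Assume that $M$ is not Levi-flat, and let $\rho_1,\rho_2$ both satisfy the hypotheses of Theorem~\ref{ideal}(b). Then
\begin{equation}\label{uniq}
\rho_2=\sigma|u|^2\rho_1\qquad\text{with }\sigma=\pm1,\ u\in K .
\end{equation}
If $\rho_1$ and $\rho_2$ are defining series, then $u$ can be taken to be a unit of $\C\dbl Z\dbr$.
\end{Cor}

\begin{proof}
By Theorem~\ref{ideal}(b), $h:=\rho_2/\rho_1$ is a unit of $\cR$. It is therefore a unit of $S\otimes S'$ for some finitely generated subalgebras $S\subset K$ and $S'\subset K'$. By Rosenlicht's theorem \cite{Ro}, an invertible regular function on a product of two irreducible complex varieties is a product of functions on the factors. So $h=a(Z)b(\bar Z)$ with $a\in K$ and $b\in K'$. Since $h$ is real, $b$ is a real multiple of $\bar a$, which gives \eqref{uniq}.

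If both $\rho_j$ are defining series, then $h$ is a unit of $\C\dbl Z,\bar Z\dbr$. The factorization of $h$ gives the identity of power series
\[
h(Z,\bar Z)h(Y,\bar Y)=h(Z,\bar Y)h(Y,\bar Z).
\]
Setting $Y=\bar Y=0$, we get $h=|h(Z,0)|^2/h(0,0)$.
\end{proof}

\section{Proof of Theorem~\ref{ideal}}\label{s3}

Geometrically, the following lemma says that restriction to a generic Segre variety lowers the transcendence degree of a field of formal meromorphic functions by at most one.

\begin{Lem}\label{count}
Assume that $M$ is not Levi-flat, and let $u_1,\dots,u_d\in K$ be algebraically independent over $\C$. Then the subfield $K'(\pi u_1,\dots,\pi u_d)$ of $\Omega$ has transcendence degree $e\ge d-1$ over $K'$.
\end{Lem}

\begin{proof}
Choose $i,j$ with $\partial\tau_j/\partial z_i\ne0$, and put $\tau:=\tau_j$. The derivation $\partial/\partial z_i$ of $\Omega$ annihilates $K'$, and hence everything algebraic over $K'$. So $\tau$ is transcendental over $K'$.

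For $D\ge1$, let $P_D\subset\cR$ be the $K'$-span of the monomials $u^\alpha$ with $|\alpha|\le D$, and let $B_D:=\pi(P_D)$. All dimensions below are taken over $K'$. We have
\begin{equation}\label{hilb}
\dim P_D=\binom{D+d}{d},\qquad \dim B_D\le CD^e ,
\end{equation}
with $C$ independent of $D$. The first formula holds because $\cR$ is a tensor product. The second is the usual bound for the Hilbert function of the $e$-dimensional algebra $K'[\pi u_1,\dots,\pi u_d]$.

Filter $P_D$ by the subspaces $P_D^k:=\{P\in P_D:\nu(P)\ge k\}$, $k\ge0$, whose intersection is zero. The derivations $\partial_{\bar w}$ and $\partial_{\bar z_j}$ preserve $\cO$. They also preserve $P_D$, since they act only on the coefficients in $K'$. For $P=r^kG\in P_D^k$, Leibniz's rule therefore gives
\begin{equation}\label{leib}
\tau^s\,k!\,\pi(r_{\bar w}^kG)=\pi\big(\partial_{\bar z_j}^{\,s}\partial_{\bar w}^{\,k-s}P\big)\in B_D,
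\qquad 0\le s\le k .
\end{equation}
The map $P\mapsto k!\,\pi(r_{\bar w}^kG)$ on $P_D^k$ is $K'$-linear, with kernel $P_D^{k+1}$. Hence the case $s=0$ of \eqref{leib} yields
\begin{equation}\label{step}
\dim P_D^k/P_D^{k+1}\le CD^e .
\end{equation}

We next bound the $k$ for which this quotient is nonzero. For such a $k$, \eqref{leib} provides $b\ne0$ with $b,\tau b,\dots,\tau^kb\in B_D$. If $e=0$, all elements of $B_D$ are algebraic over $K'$, and so $k=0$. If $e\ge1$, choose $v_1,\dots,v_{e-1}$ among the $\pi u_i$ such that $\tau,v_1,\dots,v_{e-1}$ are algebraically independent over $K'$. The elements $b\tau^sv^\beta$, with $s\le k$ and $|\beta|\le D$, are linearly independent and lie in $B_{2D}$. Thus
\[
(k+1)\binom{D+e-1}{e-1}\le C(2D)^e .
\]
In both cases $k+1\le C_1D$, with $C_1$ independent of $D$. Summing \eqref{step} over $k$ and using \eqref{hilb}, we obtain $\binom{D+d}{d}\le C_1C\,D^{e+1}$ for all $D$. Hence $d\le e+1$.
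\end{proof}

The other ingredient is the following result. It is due to Benoist \cite{Be} for subvarieties of projective space and to Poonen and Slavov \cite[Theorem~1.5]{PS} in general.

\begin{Thm}\label{bertini}
Let $X$ be an irreducible complex variety, and let $\phi\colon X\to\PP^m$ be a morphism whose nonempty fibers all have the same dimension. Then the points $\Lambda$ of the dual projective space, closed or not, for which $\phi^{-1}(\Lambda)$ is not geometrically irreducible form a constructible set of dimension at most $m-\dim\phi(X)+1$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{ideal}]
Let $S\subset K$ be a finitely generated $\C$-subalgebra. Then $S\otimes K'$ is a finitely generated domain over $K'$, of dimension $\trdeg_\C S$. By Lemma~\ref{count}, its image under $\pi$ has dimension at least $\trdeg_\C S-1$. Therefore
\begin{equation}\label{height}
\fp\cap(S\otimes K')\ \text{ has height at most one.}
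\end{equation}
A chain of primes $0\ne\fq\subsetneq\fp$ in $\cR$ would remain strict in $S\otimes K'$ for sufficiently large $S$. This proves (a).

For (b), write $\rho$ as in \eqref{dec} and put $d:=d(\rho)$. Dividing by the unit $f_0g_0$ of $\cR$, we may assume that $f_0=g_0=1$. The hypothesis reads
\begin{equation}\label{num}
m+2\le 2d .
\end{equation}
Consider the finitely generated subalgebras $S\subset K$ containing the $f_a$ such that $X=\Spec S$ is smooth and the nonempty fibers of
\[
\phi=[f_0:\dots:f_m]\colon X\to\PP^m
\]
all have the same dimension. By generic smoothness and generic flatness, every finite subset of $K$ lies in such an $S$. Fix one, and put $B:=S\otimes K'$ and $\fq:=\fp\cap B$. The ring $B$ is a regular Noetherian domain. It suffices to show that $\fq=\rho B$.

We first show that $\fq$ is the only minimal prime over $\rho B$. The $K'$-point $[g_0:\dots:g_m]$ of the dual projective space lies over the generic point $\eta$ of a subvariety of dimension $d$. Also $\dim\phi(X)=d$, and $m-d+1<d$ by \eqref{num}. So $\eta$ is not in the exceptional set of Theorem~\ref{bertini}. The scheme $\Spec(B/\rho B)$ is the base change of $\phi^{-1}(\eta)$ to $K'$, and is therefore irreducible. Thus $\sqrt{\rho B}$ is a nonzero prime contained in $\fq$, and it equals $\fq$ by \eqref{height}.

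We next show that $\rho$ is a uniformizer of the discrete valuation ring $B_\fq$. This ring is a localization of $E\otimes K'$, where $E$ is the fraction field of $S$. Choose $\C$-derivations $\delta_1,\dots,\delta_d$ of $E$ dual to $d$ algebraically independent elements among the $f_a$. Choose derivations $\delta'_1,\dots,\delta'_d$ of $K'$ in the same way for the $g_a$. Extend all of them to $B_\fq$, each acting trivially on the other tensor factor. Let $\delta_0$ and $\delta_0'$ be the identity.

Since $f_0=g_0=1$, the $(d+1)\times(m+1)$ matrices $(\delta_if_a)$ and $(\delta'_jg_a)$ have rank $d+1$. They keep this rank modulo $\fq$, because their entries lie in subfields of $B_\fq$. By Sylvester's rank inequality and \eqref{num}, the matrix
\[
(\delta_i\delta'_j\rho)_{0\le i,j\le d}=(\delta_if_a)\,(\delta'_jg_a)^{t}
\]
has rank at least $2(d+1)-(m+1)\ge3$ modulo $\fq$. Suppose that $\rho=s^2y$, with $s$ a uniformizer and $y\in B_\fq$. Then $\delta_i\delta_j'\rho\equiv2y\,(\delta_is)(\delta'_js)$ modulo $s$ for all $0\le i,j\le d$. This matrix has rank at most one, a contradiction.

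Finally, let $P\in\fq$. Then $P/\rho$ lies in $B_\fq$. It also lies in the localization of $B$ at every other prime of height one, since $\rho$ is a unit there. As $B$ is normal, $P/\rho\in B$.
\end{proof}

\section{Application to the equivalence problem}\label{s4}

For a series $\rho$, let $V^1_\rho\subset V_\rho$ be the span of the coefficients of $1,\bar Z_1,\dots,\bar Z_{n+1}$. Let $u\in\C\dbl Z\dbr$ be a unit and $H$ an invertible formal map fixing $0$. Multiplication by $\bar u$ and substitution of $\bar H$ are linear automorphisms of $\C\dbl\bar Z\dbr/(\bar Z)^2$, so
\begin{equation}\label{V1}
V^1_{|u|^2\rho}=u\,V^1_\rho,\qquad V^1_{\rho\circ H}=V^1_\rho\circ H .
\end{equation}
For the same reason, both operations preserve the rank.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Put $\rho_j:=Q_\ell-A_j$. Since $\rk Q_\ell=n+2$, we have $\rk\rho_j\le2n+1$. Both $\rho_1$ and $\rho_2\circ H$ are defining series of $M_1$. By Lemma~\ref{dim} and Corollary~\ref{unique},
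\begin{equation}\label{HA}
\rho_2\circ H=\sigma|u|^2\rho_1
\end{equation}
for a unit $u\in\C\dbl Z\dbr$ and a sign $\sigma$.

The series $A_j$ vanish to second order in $\bar Z$. Hence $V^1_{\rho_j}=V^1_{Q_\ell}$ is the space of affine functions of $Z$. From \eqref{V1} and \eqref{HA} we get
\[
\spn(1,H_1,\dots,H_{n+1})=u\cdot\spn(1,Z_1,\dots,Z_{n+1}).
\]
Thus $q:=u(0)/u$ and the components of $qH$ are affine, that is, $H$ is linear fractional with denominator $q$. With $c:=\sigma|u(0)|^2$, equation \eqref{HA} becomes
\[
|q|^2\,Q_\ell\circ H-c\,Q_\ell=|q|^2A_2\circ H-c\,A_1 .
\]
The left side is affine in $\bar Z$, and the right side vanishes to second order in $\bar Z$. So both sides are zero. The vanishing of the left side gives $H\in\Aut(\HH^{2n+1}_\ell,0)$ and, from the coefficient of $w$, the equality $c=\partial H_{n+1}/\partial w(0)$. The vanishing of the right side is \eqref{rel}.
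\end{proof}

\section{Embeddings into hyperquadrics and spheres}\label{s5}

Let $H$ be a formal map sending $(M,0)$ into $(\HH^{2N+1}_{\ell'},0)$, and put $\widehat H:=(1,H)$. Then
\[
\rho_H:=Q_{\ell'}\circ H=\Phi(\widehat H,\widehat H),
\]
where $\Phi$ is a Hermitian form on $\C^{N+2}$ with $\ell'+1$ positive and $N-\ell'+1$ negative eigenvalues. The series $\rho_H$ vanishes on $M$ and has rank at most $N+2$. It is a defining series exactly when $H$ is CR transversal.

Let $W_H\subset\C^{N+2}$ be the span of the Taylor coefficients of $\widehat H$. Denote by $W_H^\circ$ the quotient of $W_H$ by the radical of $\Phi|_{W_H}$, and by $H^\circ$ the series with values in $W_H^\circ$ induced by $\widehat H$. If the signatures of source and target differ, null components can be added to a map at will \cite[Example~1.8]{EHZ2}. The next theorem, which extends \cite[Theorem~5.3]{EHZ2}, shows that this is the only freedom.

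\begin{Thm}\label{general}
Let $M\subset\C^{n+1}$ be holomorphically nondegenerate. For $j=1,2$, let $H_j$ be a formal map sending $(M,0)$ into $(\HH_{\ell_j}^{2(n+k_j)+1},0)$, with $k_j<n$ and $\rho_{H_j}\ne0$. Then there are $\sigma=\pm1$, $u\in K$ and a linear isomorphism $U\colon W^\circ_{H_1}\to W^\circ_{H_2}$ such that
\[
\Phi_2(Uv,Uv')=\sigma\,\Phi_1(v,v'),\qquad H_2^\circ=u\,UH_1^\circ .
\]
If both maps are CR transversal, then $u$ can be taken to be a unit of $\C\dbl Z\dbr$.
\end{Thm}

\begin{proof}
We have $\rk\rho_{H_j}\le2n+1$. By Lemma~\ref{dim} and Corollary~\ref{unique}, $\rho_{H_2}=\sigma|u|^2\rho_{H_1}$, where $u$ is a unit in the transversal case. Write $u=u_1/u_2$ with $u_j\in\C\dbl Z\dbr$, and let $v^j_\alpha$ be the Taylor coefficients of $u_j\widehat H_j$. They span $W_{H_j}$, since a linear form annihilates $u_j\widehat H_j$ if and only if it annihilates $\widehat H_j$. Comparing coefficients gives
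\[
\Phi_2(v^2_\alpha,v^2_\beta)=\sigma\,\Phi_1(v^1_\alpha,v^1_\beta)\qquad\text{for all }\alpha,\beta .
\]
A finite sum $\sum c_\alpha v^1_\alpha$ therefore lies in the radical if and only if $\sum c_\alpha v^2_\alpha$ does. So $v^1_\alpha\mapsto v^2_\alpha$ induces the required map $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Replacing $H_1$ by $L\circ H_1$, we may assume that both maps have the same target. Its form $\Phi$ has $\ell+1$ positive eigenvalues. Let $H$ be either of the two maps.

The map $H$ is CR transversal. Otherwise $\rho_H=hr$ with $h(0)=0$. Then $\widehat H(0)$ and the derivatives of $\widehat H$ at $0$ along the complex tangent space of $M$ span an isotropic subspace of dimension $n+1$. This is impossible, since $n+1>\ell+1$.

Let $W^1\subset W_H$ be spanned by $\widehat H(0)$ and the $n+1$ first derivatives of $\widehat H$ at $0$. The Gram matrix of these vectors is the bordered complex Hessian of the defining series $\rho_H$. It has $\ell+1$ eigenvalues of one sign and $n-\ell+1\ge\ell+1$ of the other. So $W^1$ is nondegenerate and contains a maximal positive subspace for $\Phi$, and its orthogonal complement is negative definite. It follows that $W_H$ is nondegenerate, with exactly $\ell+1$ positive eigenvalues. In particular, $W_H^\circ=W_H$.

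Now apply Theorem~\ref{general}. If $\sigma=-1$, then $W_{H_1}$ also has exactly $\ell+1$ negative eigenvalues, so $n+2\le\dim W_{H_1}=2\ell+2$. This forces $\ell=n/2$ and $\dim W_{H_1}=n+2$. Then $H_1$ is a formal equivalence between $M$ and the hyperquadric in $\PP(W_{H_1})$, contrary to assumption.

Hence $\sigma=1$. By Witt's theorem, $U$ extends to an isometry of $\Phi$. The induced projective map $T$ preserves the hyperquadric and satisfies $H_2=T\circ H_1$. In particular, $T(0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
Near any point, $M$ is CR equivalent to a hypersurface in $\C^{n+1}$, and the Taylor series of the $H_j$ are formal embeddings \cite[\S1.7]{BER}. For a square matrix $U$ of size $N+2$, put
\[
\Psi_U:=U(1,H_1)\wedge(1,H_2).
\]
Its components are smooth CR functions that depend linearly on $U$. We regard them as finitely many smooth functions on $M$ with values in the dual of the space of matrices.

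Let $F_p$ be the span of the values at $p$ of these functions and all their derivatives. Choose $p$ so that $\dim F_p$ is maximal. Near $p$, these spaces form a smooth subbundle of a trivial bundle, and this subbundle is stable under differentiation. It is therefore constant near $p$.

After Cayley transforms, Theorem~\ref{rigid} at $p$ gives an automorphism $T$ of the sphere, with matrix $U$, such that $\Psi_U$ vanishes to infinite order at $p$. This means that $U$ annihilates $F_p$. Hence $\Psi_U=0$ near $p$. By Lewy's extension theorem and boundary uniqueness, a smooth CR function on $M$ that vanishes on a nonempty open set vanishes identically. So $\Psi_U\equiv0$, that is, $H_2=T\circ H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
The series $\rho:=1-\|H_1\|^2$ is a defining series of $M$, of rank at most $n+k_1+2$, and $E_\rho\subset\C(H_1)$. In case (a), let $E$ be the algebraic closure of $E_\rho$ in $K$. In case (b), let $E=E_\rho$. We must show that the components of $H_2$ lie in $E$.

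Let $E'\subset K'$ be the conjugate field, and put $\fp_E:=\fp\cap(E\otimes E')$. In the notation \eqref{dec}, $\fp_E$ contains $\rho/(f_0g_0)$. We claim that
\begin{equation}\label{descent}
\fp=\fp_E\cR .
\end{equation}
In case (b), this follows from Theorem~\ref{ideal}(b) and Lemma~\ref{dim}. In case (a), the extensions $K/E$ and $K'/E'$ are regular, because the subfields are relatively algebraically closed and the characteristic is zero. Therefore
\[
\cR/\fp_E\cR=K\otimes_E\big((E\otimes E')/\fp_E\big)\otimes_{E'}K'
\]
is a domain. So $\fp_E\cR$ is a nonzero prime contained in $\fp$, and Theorem~\ref{ideal}(a) gives \eqref{descent}.

Choose a basis $(e_i)$ of $K$ over $E$ with $e_0=1$. Write $H_2=\sum_ie_iP_i$, a finite sum in which the vectors $P_i$ have entries in $E$. The products $e_i\bar e_j$ form a basis of $\cR$ over $E\otimes E'$. By \eqref{descent}, every coordinate of $1-\|H_2\|^2\in\fp$ in this basis lies in $\fp_E$. For $i\ne0$, the coordinate of $e_i\bar e_i$ is $-\|P_i\|^2$.

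After clearing denominators, we obtain a vector $P$ of series in $Z$ such that $\|P\|^2$ vanishes on $M$. In a formal parametrization of $M$ by real variables, $\|P\|^2$ is a sum of squares of real series. Looking at the terms of lowest order, we see that each entry of $P$ vanishes on $M$. Since $\pi$ is injective on $K$, we get $P=0$. Thus $P_i=0$ for all $i\ne0$, and $H_2=P_0$.
\end{proof}

\begin{Rem}
Let $M$ be strictly pseudoconvex and embeddable into a sphere. By Theorem~\ref{alg}(a), the number $d(M):=\trdeg_\C\C(H)\ge n+1$ does not depend on the embedding $H$. Since $W_H$ is nondegenerate, $V_{\rho_H}$ is spanned by the components of $\widehat H$, and so $d(\rho_H)=d(M)$. Using Corollary~\ref{unique} directly, the proof of Theorem~\ref{rigid} then gives rigidity in the range
\[
k_1,k_2<2d(M)-n-2 .
\]
For example, if the components of $H_1$ are algebraically independent, this range is $k_2<n+2k_1$. It is again sharp, as one sees by composing $H_1$ with the Whitney map.

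Corollary~\ref{range} is optimal as a condition on $n,\ell,k_1,k_2$. We leave open the finer question of the exact range for a sphere embedding $H_1$ of codimension $0<k_1<n$ that is assumed only not to lie in a hyperplane.
\end{Rem}

\end{document}
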